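# Supersymmetric two-branes for the SU(2) BPS spectrum at every radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-branes ending on the M-theory five-branes that describe $N=2$ theories with $SU(2)$ gauge groups. We prove that, in a generic vacuum and for every radius of the M-theory circle, each BPS-saturated hypermultiplet is realized by a holomorphic disc. Each vectormultiplet that winds the circle is realized by a family of holomorphic cylinders. This accounts for the whole spectrum of asymptotically free $SU(2)$ QCD, at any coupling and without reality conditions on the moduli. We also prove a converse at large radius for two-branes of any topology, and we establish the existence of the quark surface that Henningson and Yi approximated numerically.

## 1. Introduction

In Witten's construction of $N=2$ gauge theories [1], the Seiberg-Witten curve $\Sigma$ is part of a five-brane and the charged states are two-branes ending on it. Henningson and Yi [2] and Mikhailov [3] showed that a BPS-saturated two-brane must be holomorphic in a complex structure orthogonal to that of $\Sigma$. Whether such two-branes exist is a nonlinear free boundary problem. It was solved in [2] for the vector meson and the lightest solitons of the pure $SU(2)$ theory, at real or imaginary values of the modulus. The quark was treated numerically.

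Mikhailov argued that the pure $SU(2)$ solutions can be continued to all vacua. His argument relies on the claim that a two-brane cannot have a cusp on a smooth five-brane. This claim fails locally, as we note in section two. The field theory spectrum itself is given by the finite trajectories of a quadratic differential [4,5,6]. Holomorphic curves are known to approach such trajectories when the sheets of $\Sigma$ are scaled together [7], and this limit has recently been developed for spectral curves [8]. (See also [9] for disc counts on K3 surfaces, and [10] for the conjectured relation of holomorphic curves to BPS spectra.) In the present setting that limit is the limit of infinite radius $R$.

Our subject is the existence problem at finite $R$. For the five-branes of $SU(2)$ QCD and of linear $SU(2)$ quivers, in any generic vacuum, we prove the following.

1. For every $R>0$, the charge of each hypermultiplet is carried by a BPS-saturated disc.
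2. For every $R>0$, the charge of each vectormultiplet whose trajectories wind the circle is carried by BPS-saturated cylinders. There is such a cylinder for every value of a real modulus in an interval, with at most countably many exceptions.
3. Given a bound on $|Z|$, the following holds for all sufficiently large $R$. A BPS-saturated two-brane of any topology within the bound carries either a multiple of a hypermultiplet or vectormultiplet charge, or a pure flavor charge.

A two-brane here is a holomorphic map. We do not claim that it is embedded or unique. Instead of following individual solutions we count them modulo two, which is insensitive to cusps.

Section two describes the five-branes and their trajectories. Section three analyzes the limit of large radius and proves statement 3. Section four proves statements 1 and 2, and then treats the quark surface of [2] and larger numbers of colors. We return to $N=2$ QCD as an example along the way.

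## 2. Five-branes, two-branes and trajectories

### 2.1. The BPS condition

The five-brane is a holomorphic curve $\Sigma$ in $Q=\mathbb C^*\times\mathbb C$. The coordinates are $t=e^{-s}$ and $v$, and the metric is $R^2|ds|^2+|dv|^2$. We divide the metric by $R^2$ and write $\epsilon=1/R$, $\lambda=v\,ds$ and $\Omega=d\lambda$. Charges lie in
$$\Gamma=H_2(Q,\Sigma)=\ker\big(H_1(\Sigma)\to H_1(Q)\big),$$
and the central charge is $Z(\gamma)=\oint_\gamma\lambda$.

For a phase $\theta$, we introduce Euclidean coordinates by
$$s=x_1+ix_2,\qquad \epsilon e^{-i\theta}v=p_1-ip_2,\qquad \xi_j=p_j+ix_j. \tag{2.1}$$
With $K=dx_1\wedge dx_2-dp_1\wedge dp_2$, one finds
$$dp_j\wedge dx_j=\epsilon\,\mathrm{Re}(e^{-i\theta}\Omega),\qquad d\xi_1\wedge d\xi_2=-K+i\epsilon\,\mathrm{Im}(e^{-i\theta}\Omega). \tag{2.2}$$
The first form is the Kähler form for the coordinates $\xi_j$, and $\Sigma$ is Lagrangian for it.

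A *BPS-saturated two-brane* of phase $\theta$ is a non-constant map $u$ from a compact connected Riemann surface to $Q$, with boundary on $\Sigma$, along which the $\xi_j$ are holomorphic [2,3]. By (2.2), its area is $\epsilon e^{-i\theta}Z$. In particular $Z\neq0$ and $\theta=\arg Z$.

Cusps are locally allowed. For example, $(\xi_1,\xi_2)=(\zeta^2,\zeta^3)$ on the upper half-plane ends on the flat five-brane $s=0$.

### 2.2. The five-brane geometry

We take $\Sigma$ to be the zero set of
$$F=\sum_{j=0}^{N}P_j(v)\,t^j=F_2(t)v^2+F_1(t)v+F_0(t),\qquad N\ge2. \tag{2.3}$$
Here $P_1,\dots,P_{N-1}$ have degree two, while $P_0$ and $P_N$ are non-zero of degree at most two. The gauge group is $SU(2)^{N-1}$ [1]. We assume that:

- $P_0$ and $P_N$ have simple roots;
- $\Delta=F_1^2-4F_0F_2$ has simple zeros in $\mathbb C^*$;
- the zeros $t_k$ of $F_2$ in $\mathbb C^*$ are simple and are not zeros of $F_1$.

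The two sheets of $\Sigma$ are
$$\lambda=b\,ds\pm\sqrt q,\qquad b=-\frac{F_1}{2F_2},\qquad q=\frac{\Delta}{4F_2^2}\,ds^2. \tag{2.4}$$
On the $t$-sphere, $q$ has simple zeros, and it has poles of order at least two at $0$, $\infty$ and the $t_k$.

Some ends of $\Sigma$ are half-cylinders on which $v$ tends to a root of $P_0$ or $P_N$. The others are graphs over the exterior of a disc in the $v$-plane, with $t\to t_k$, $t\sim v^{\pm1}$ or $t\sim v^{\pm2}$. Distinct ends stay apart. Thus $\Sigma$ has *bounded geometry*: its second fundamental form is bounded and it has a tubular neighborhood of fixed width. The bounds are uniform for $\epsilon$ in a compact subset of $(0,\infty)$.

We call the vacuum *generic* if linearly independent charges always have central charges that are independent over $\mathbb R$. The exceptions have measure zero. To see this, it suffices to show that a class $\delta\in\Gamma\otimes\mathbb R$ vanishes if $Z(\delta)=0$ on an open set of coefficients. For then the ratio of the central charges of two independent classes is a meromorphic function that is not a real constant.

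Differentiating $Z(\delta)$ with respect to $P_j(0)$, for $0<j<N$, gives the periods of $t^{j-1}dt/\sqrt\Delta$. These forms span the holomorphic differentials on the compactified curve, which has genus $N-1$. So $\delta$ is a combination of loops around the ends.

If two ends lie over $t=0$, changing $P_0(0)$ moves their residues oppositely and fixes all others. Their coefficients in $\delta$ are therefore equal, and the same holds at $\infty$. Hence $Z(\delta)$ is a combination of the residues of $2b\,ds$ on the sphere. Adding multiples of $F_2$ and $tF_2/(t-t_k)$ to $F_1$ changes these residues arbitrarily, subject to their sum being zero. All coefficients are thus equal, and $\delta=0$.

### 2.3. Finite trajectories

A trajectory of phase $\theta$ is a maximal curve along which $e^{-i\theta}\sqrt q$ is real [11]. It is *finite* if it is closed or is a saddle connection, meaning that both its ends are zeros of $q$. A saddle connection is *open* if these zeros are distinct, and otherwise it is a *loop*. Closed trajectories fill maximal annuli, which we call *rings*.

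The preimage $\hat e\subset\Sigma$ of a finite trajectory $e$ is oriented by $e^{-i\theta}(v-b)\,ds>0$. It projects to the zero chain, so it defines a charge, and
$$Z(\hat e)=2e^{i\theta}\int_e|\sqrt q|.$$

We use the standard description of the field theory spectrum [4,5,6]. Hypermultiplets are the open saddle connections, and vectormultiplets are the rings with zeros on both boundaries. Any other ring surrounds a double pole and has a pure flavor charge, that is, a sum of loops around ends. A vectormultiplet *winds the circle* if its trajectories separate $t=0$ from $t=\infty$.

We need three topological facts.

**(i)** *For an open saddle connection, $\hat e$ is primitive in $H_1(\Sigma)$. It is not homologous to a cycle lying over a small neighborhood of one pole.*

Join an endpoint of $e$ to $t=0$ or to $t=\infty$, avoiding the other zeros and poles. The preimage of this path is a properly embedded line that meets $\hat e$ an odd number of times. Since either target may be used, the second claim follows. The first follows because a simple closed curve is either primitive or null-homologous.

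**(ii)** *For a winding vectormultiplet, write $\hat e=c_1+c_2$, with one circle on each sheet. The $c_i$ are independent and their sum is primitive. Moreover, $c_1$ is not homologous to a cycle lying over a small neighborhood of one pole.*

Each side of $e$ contains a zero, so its preimage is connected. Each preimage also contains an end of $\Sigma$. There is therefore a proper line that crosses $c_1$ once and misses $c_2$, and another with the roles exchanged. There is also a closed curve, avoiding the poles, that crosses $c_1$ once. The claims follow by taking intersection numbers.

**(iii)** *In a generic vacuum, two distinct finite trajectories $e,e'$ of the same phase lie in the closure of one ring, and neither is an open saddle connection.*

Each region in the complement of their closures has at most two boundary components. Suppose that some region contains no pole. In the metric $|q|$, its cone angles exceed $2\pi$ and its corner angles are at least $\pi$. By the Gauss-Bonnet theorem it is a flat cylinder with straight boundary, which is the assertion.

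Otherwise, there is an arc from a pole to a pole that crosses $e$ once and misses $e'$. One of its lifts shows that $\hat e$ and $\hat e'$ are independent in the homology of $\Sigma$ with the points over the $t_k$ removed. They remain independent in $\Sigma$. Indeed, restoring those points kills only combinations of small loops around them, and no non-zero such combination projects to zero in $H_1(\mathbb C^*\setminus\{t_k\})$. Independent charges of equal phase contradict genericity.

### 2.4. The case of $N=2$ QCD

The $SU(2)$ curves of [2] with $N_f\le2$ are of the form (2.3), with $N=2$, $P_2=1$ and $\deg P_0=N_f$. For $N_f=3$ we put the third flavor in $P_2$.

In all these cases there is at most one pole $t_k$. A closed trajectory that does not wind the circle must then enclose just this double pole, and by Gauss-Bonnet it encloses no zero. So every vectormultiplet winds the circle. Statements 1 and 2 therefore cover all the vector mesons, monopoles, dyons, quarks and quark-soliton bound states of these theories. For $N_f=0$ the lattice $\Gamma$ has rank two, and every vacuum off the curve of marginal stability is generic.

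## 3. Two-branes at large radius

We will use the monotonicity lemma [12]. Suppose that a Lagrangian has bounded geometry at the scale $r_0$. A compact non-constant holomorphic curve with boundary on it has area at least $cr^2$ in any ball of radius $r\le r_0$ centered on the curve. The constant $c>0$ depends only on the bounds. If the ball misses the Lagrangian, one may take $c=\pi$.

### 3.1. The limit of the projections

Let $u_n$ be BPS-saturated two-branes of any topology, with $\epsilon_n\to0$, $\theta_n\to\theta$ and $|Z|\le E$. After passing to a subsequence, their projections converge in the Hausdorff sense to a compact connected subset $G$ of the $t$-sphere. We claim:

> **Localization.** $G$ is a pole, a closed trajectory of phase $\theta$, or a connected union of saddle connections of phase $\theta$.

The areas are at most $E\epsilon_n$. Over a compact set free of poles, $\Sigma$ lies in $|p|\le C\epsilon_n$. Monotonicity then gives $|p|=O(\sqrt{\epsilon_n})$ on the part of the two-brane over that set.

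For a local holomorphic coordinate $\sigma+i\vartheta$ on the domain, the Cauchy-Riemann equations give
$$u^*(dp_j\wedge dx_i)=(\partial_\sigma x_i\,\partial_\sigma x_j+\partial_\vartheta x_i\,\partial_\vartheta x_j)\,d\sigma\wedge d\vartheta .$$
This matrix is symmetric and non-negative, and its trace is the area form. Divide it by $\epsilon_n$ and push it forward to the base. A subsequence converges weakly to a non-negative matrix-valued measure $M_{ij}$. The trace $\mu$ has total mass at most $E$ and is supported in $G$.

On a small disc free of zeros and poles, put
$$h+iy=e^{-i\theta}\int\sqrt q .$$
The trajectories are the lines of constant $y$. The sheets are $p=\epsilon(\beta\pm\nabla h)$, where $\beta=\nabla\,\mathrm{Re}\,e^{-i\theta}\int b\,ds$. At finite $n$ we use these formulas with $\theta_n$ in place of $\theta$.

Let $A_{ij}(x)$ be smooth with compact support in the disc. Apply Stokes' theorem to $A_{ij}(p_j-\epsilon_n\beta_j)\,dx_i$. The terms in its derivative that are proportional to $dx_1\wedge dx_2$ have coefficients $O(\sqrt{\epsilon_n})$, so they disappear after division by $\epsilon_n$. Hence
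$$\int A_{ij}\,dM_{ij}=\lim_{n\to\infty}\left(\int_{\partial_+}-\int_{\partial_-}\right)(A\nabla h)\cdot dx, \tag{3.1}$$
where $\partial_\pm$ are the parts of the boundary on the two sheets.

Let $\chi$ be a test function. For $A=\chi\,\nabla y\otimes\nabla y$, the right side of (3.1) vanishes. Since $M$ is non-negative, it follows that
$$M=\mu\,\frac{\nabla h\otimes\nabla h}{|\nabla h|^2}.$$
For $A=\nabla\chi\otimes\nabla h/|\nabla h|^2$, the boundary integrand is $d\chi$, so the right side vanishes again. This gives $\int\partial_h\chi\,d\mu=0$. Locally, therefore,
$$\mu=dh\otimes\nu(dy) \tag{3.2}$$
for some transverse measure $\nu$.

Now let $x^0\in G$ be neither a zero nor a pole. A two-brane cannot lie entirely over a small disc about $x^0$, because $\Sigma$ is a union of discs there and $Z$ would vanish. For small $r$ and large $n$, it thus has points whose projections lie at every distance between $r/2$ and $r$ from $x^0$.

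In this region the sheets are separated by a distance of order $\epsilon_n$, and they are almost flat on that scale. Choose a fixed small $\delta>0$ and about $r/4\delta\epsilon_n$ disjoint balls of radius $\delta\epsilon_n$ centered on the two-brane. Each contains area at least $c\delta^2\epsilon_n^2$. So the disc of radius $2r$ about $x^0$ has $\mu$-measure at least $c'r$, with $c'$ independent of $r$. By (3.2), $\nu$ has an atom at $x^0$.

Again by (3.2), this atom has constant weight along the whole trajectory through $x^0$. The trajectory therefore lies in $G$. It has finite length in the metric $|q|$, because $\mu$ is finite. The poles are infinitely far away, so it is a finite trajectory. There are only countably many such atoms.

Thus $G$ consists of zeros, poles, finitely many saddle connections and countably many closed trajectories. If it contains a closed trajectory, there are closed trajectories arbitrarily close on both sides that miss $G$. By connectedness, $G$ is then that one trajectory. Finally, $G$ cannot be a single zero, since $\Sigma$ is a disc over a neighborhood of a zero. This proves the claim.

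The argument is local on the base. It applies equally over an open set $U$ if the projections stay in a compact subset of $U$. We may then also let $ds$ and $b\,ds$ vary in compact families of holomorphic one-forms on $U$, with $ds$ nowhere zero and $q$ fixed. In that case the ambient space is $T^*U$ with its tautological form $\lambda=v\,ds$, and (2.1) and (2.4) define the metric and the five-brane.

### 3.2. The charges at large radius

Suppose that statement 3 fails along a sequence with $\epsilon_n\to0$. If $G$ is a pole, the charges are eventually pure flavor charges. Otherwise $G$ is a single finite trajectory $e$. This follows from (iii), since two loops cannot share a simple zero.

For large $n$ the two-brane lies over a thin neighborhood of $e$. Its boundary is homologous to a combination of the two lifts of $e$. The projection of the boundary bounds in this neighborhood, so the charge is a multiple of $\hat e$. A loop bounds a ring on the side where its angle is $\pi$, and it has the charge of that ring. In every case we have a contradiction, which proves statement 3.

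## 4. The BPS-saturated spectrum at finite radius

### 4.1. A count modulo two

We use three standard results.

*Compactness* [13]. Consider holomorphic curves of fixed topological type and bounded area in a compact region, with smoothly converging complex structures and Lagrangian boundary conditions. A subsequence converges to a stable nodal curve, and the integrals of smooth two-forms converge. If the limiting domain is non-degenerate, the convergence is smooth after reparametrization.

*Degree* [14]. A smooth Fredholm map of index zero between separable Banach manifolds has a degree modulo two at any value whose preimage is compact. The degree depends only on a neighborhood of that preimage. It is constant in a family whose total solution set is compact, and it is locally stable under small perturbations. It vanishes if there is no solution. If all solutions are non-degenerate, it is their number modulo two.

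*Index* [15]. On a surface of Euler characteristic $\chi$ mapped to a complex surface, the Cauchy-Riemann problem has index $2\chi$ plus the Maslov index. Here the Maslov index is zero, because $d\xi_1\wedge d\xi_2=-K$ is real and nowhere zero on $\Sigma$.

As in [9], we treat $\theta$ as an unknown near $\theta_0=\arg Z$. Every map with boundary on $\Sigma$ satisfies
$$\epsilon\,\mathrm{Im}(e^{-i\theta}Z)=\mathrm{Im}\int d\xi_1\wedge d\xi_2, \tag{4.1}$$
and the integrand on the right is linear in the $\bar\partial\xi_j$. So solutions have $\theta=\theta_0$, and solutions of the linearized equations have $\delta\theta=0$.

The following observation will control bubbling. In a generic vacuum, *a nodal BPS-saturated curve of primitive charge $\gamma$ has exactly one non-constant component.* Indeed, closed components are constant because $\Omega$ is exact. Every other non-constant component has the phase of $\gamma$, so its charge is a positive integer multiple of $\gamma$.

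### 4.2. Hypermultiplets as discs

Let $e$ be an open saddle connection. By (i), there is a smooth map $f:\Sigma\to S^1$ of degree one on $\hat e$. Consider the $W^{2,2}$ maps of the disc $|\zeta|\le1$ whose boundary is freely homotopic to $\hat e$ in $\Sigma$. We impose
$$\bar\partial(\xi_j\circ u)=0,\qquad \int\zeta\,|du|^2\,d^2\zeta=0,\qquad f(u(1))=1. \tag{4.2}$$
The second condition is Hersch's centering, and the last two together remove the Möbius transformations. The index is $2+1-3=0$. We will show that the degree is one for every $\epsilon$.

**Independence of the radius.** Let $\epsilon$ vary in a compact interval. The areas of the solutions are bounded, and by monotonicity so are their diameters. By (i), a boundary cannot lie entirely in one end of $\Sigma$. All solutions therefore lie in one compact region.

The limit of a sequence of solutions has exactly one non-constant component, so by stability it is a single disc. The reparametrizations needed for convergence are bounded. Otherwise the measures $|du|^2d^2\zeta$ would concentrate at one boundary point, contrary to the centering condition. The total solution set is thus compact, and the degree is independent of $\epsilon$.

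**Reduction to a conic.** On a small simply connected neighborhood $U$ of the closure of $e$, there is a coordinate $w$ in which
$$q=\kappa^2e^{2i\theta_0}(1-w^2)\,dw^2,\qquad \kappa>0.$$
To construct it, equate the integrals of the two square roots, starting at one endpoint, and choose $\kappa$ to match the lengths. At each endpoint both integrals have the form $z^{3/2}$ times a non-vanishing holomorphic function, up to the same constant. So $w$ extends across the endpoints.

Fix a smaller neighborhood $U'$ with compact closure in $U$. By localization, (i) and (iii), all solutions of (4.2) lie over $U'$ when $\epsilon$ is small. The part of $\Sigma$ over $U$ is an annulus, and the value of $Z$ forces their boundaries to be homotopic to $\hat e$ in this annulus. We may therefore compute the degree over $U'$.

We now deform the local geometry, keeping $q$ fixed:
$$ds\ \to\ (dw/ds)^\tau\,ds,\qquad b\,ds\ \to\ (1-\tau)\,b\,ds,\qquad 0\le\tau\le1. \tag{4.3}$$
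The central charge does not change. The solutions lying over the closure of $U'$ form a compact set. Indeed, the harmonic functions $p_j$ are bounded by the maximum principle, and the local charge lattice is $\mathbb Z\hat e$, which excludes bubbling. By the local form of localization, for small $\epsilon$ none of these solutions reaches $\partial U'$, whatever the value of $\tau$. So the degree is unchanged. We may also replace $f$ by any homotopic map on the annulus.

At $\tau=1$, after absorbing $\kappa$ and $\theta_0$ into $\epsilon$ and $\theta$, we have a piece of the conic
$$v^2+w^2=1\quad\text{in }\mathbb C^2. \tag{4.4}$$
The preceding arguments also apply to the whole conic. It has bounded geometry. A boundary of bounded diameter stays in a compact region, because both $v+iw$ and $v-iw$ wind around zero along it. The limit $G$ cannot be the pole $w=\infty$, since a distant boundary would wind around $w=0$ and the disc would have to meet $w=0$. Thus $G=[-1,1]$. Our degree therefore equals that of the whole conic at small $\epsilon$, and hence at $\epsilon=1$.

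**The conic.** At $\epsilon=1$ and $\theta=0$, equation (4.4) becomes
$$|\xi_1|^2-|\xi_2|^2=1,\qquad \mathrm{Re}(\xi_1\xi_2)=0.$$
On a holomorphic disc, $\xi_1\xi_2$ is therefore constant. Since $\xi_1$ winds once along the boundary, it has a zero, and the constant vanishes. So $\xi_2=0$, and $\xi_1$ is a Möbius transformation of the disc. With $f=\xi_1/|\xi_1|$, the only solution of (4.2) is $\xi_1=\zeta$.

In the linearized problem, $\delta\theta=0$ and the $\delta\xi_j$ are holomorphic. On the boundary they satisfy
$$\mathrm{Re}(\bar\zeta\,\delta\xi_1)=0,\qquad \mathrm{Re}(\zeta\,\delta\xi_2)=0.$$
It follows that $\delta\xi_2=0$ and $\delta\xi_1=a+ia'\zeta-\bar a\zeta^2$, with $a'$ real. The centering condition gives $a=0$, and the condition on $f$ gives $a'=0$. The solution is non-degenerate, so the degree is one. This proves statement 1.

### 4.3. Vectormultiplets as cylinders

Cylinders come in families that can end on discs [3]. We will select members of a family by a quantity whose values on discs form a countable set.

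Take a winding vectormultiplet. By rotating and shifting $v$, we arrange that $\theta_0=0$ and that $\oint b\,ds=0$ around the ring. The one-form $\alpha=\mathrm{Im}\,\lambda$ is closed on $\Sigma$ and on every two-brane of phase zero. Its periods on $c_1$ and $c_2$ vanish.

Since $\Sigma$ is non-compact, there is a one-form $\rho$ on $\Sigma$ with $d\rho=\alpha\wedge dx_2$. Extend it smoothly to $Q$ and define
$$\eta(u)=\int u^*(\alpha\wedge dx_2-d\rho). \tag{4.5}$$
This is a version of the flux that parametrizes special Lagrangian deformations [16]. It does not involve $R$.

**The values on discs.** On a holomorphic disc of phase zero, $u^*\alpha=d\Psi$ for some function $\Psi$. Then
$$\eta=\oint(\Psi\,dx_2-\rho).$$
This is an iterated integral over the boundary loop, in the sense of Chen. The constant in $\Psi$ drops out because $\oint dx_2=0$. Along any homotopy of the loop in $\Sigma$, the form $\alpha$ remains exact, and $d(\Psi\,dx_2-\rho)=0$. So $\eta$ depends only on the free homotopy class of the boundary. Its values on discs lie in a countable set $\mathcal E$ that is independent of $R$.

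**The values at large radius.** Let $y\in[0,H]$ be the height across the ring in the metric $|q|$. Let $e_y$ be the trajectory at height $y$. By (iii), $e_0$ and $e_H$ are loops, and the $e_y$ are all the finite trajectories of phase zero.

Consider holomorphic cylinders $u_n$, with $\epsilon_n\to0$, whose boundaries are homotopic to $c_1$ and $c_2$. By localization and (ii), a subsequence has $G=e_y$ for some $y$. We claim that
$$\eta(u_n)\to-\oint_{\hat e_y}\rho. \tag{4.6}$$

Let $V$ be a thin annular neighborhood of $e_y$. Its preimage $\hat V$ is two annuli or a pair of pants. The homology of $\hat V$ is generated by $c_1$ and $c_2$, so it injects into that of $\Sigma$. Write $\mathrm{Im}(b\,ds)=dg$ on $V$. On $\hat V$ we then have $\alpha=d(Y+g)$, with $Y=0$ on $\hat e_y$. The form
$$\rho_0=\rho-(Y+g)\,dx_2$$
is closed on $\hat V$.

On the cylinder, $u_n^*\alpha=d\Psi$, and on the two boundary components $\Psi-Y-g$ equals constants $k_1$ and $k_2$. Stokes' theorem gives
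$$\eta(u_n)=\pm2\pi(k_1-k_2)-\oint_{\hat e_y}\rho_0 .$$
In the last term we may replace $\rho_0$ by $\rho$, because $Y$ vanishes on $\hat e_y$ and the contribution of $g$ cancels between the sheets.

It remains to show that $k_1-k_2\to0$. By the coarea formula, some regular level set of $x_2$ modulo $2\pi$ has length $O(\epsilon_n)$. Each boundary winds the circle once, so this level set contains an arc joining the two boundaries. The maximum principle bounds $v$. Hence $\Psi$ and $g$ change by $O(\epsilon_n)$ along the arc, while $Y$ tends to zero at its endpoints. This proves (4.6).

Applying Stokes' theorem to the strips between two trajectories shows that the right side of (4.6) is affine in $y$, with slope $\pm4\pi$. We now shift and rescale $\eta$, and with it $\mathcal E$, so that this limit equals $y$.

**The degree.** Fix $y_0\in(0,H)\setminus\mathcal E$. Take the domain $[0,1]\times\mathbb R/\mathbb Z$ with complex coordinate $T\sigma+i\vartheta$, where $T>0$ is an additional unknown. Require the boundaries at $\sigma=1$ and $\sigma=0$ to be homotopic to $c_1$ and $c_2$, and choose $f:\Sigma\to S^1$ of degree one on $c_1$. We impose
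$$\bar\partial(\xi_j\circ u)=0,\qquad f(u(1,0))=1,\qquad \eta(u)=y_0. \tag{4.7}$$
The index is $0+2-2=0$.

For $\epsilon$ in a compact interval, monotonicity and (ii) confine the solutions to a compact region. A limit has exactly one non-constant component. This component is not a disc, since $y_0\notin\mathcal E$. It is therefore a cylinder, and stability excludes further components. So the total solution set is compact, and the degree is independent of $\epsilon$.

For small $\epsilon$, (4.6) places all solutions over a narrow strip $U'$ about $e_{y_0}$. Take a slightly wider strip $U$ inside the ring. Over $U$, the five-brane consists of two disjoint annuli and bounds no holomorphic discs. Thus solutions over the closure of $U'$ cannot degenerate. We make two deformations of this local problem.

First, we replace the last equation in (4.7) by
$$(1-\tau)\,\eta(u)+\tau\,y(u(1,0))=y_0.$$
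Second, keeping the constraint at $\tau=1$, we apply (4.3) with $w=\int\sqrt q\in\mathbb C/\ell\mathbb Z$, where $\ell$ is the circumference of the ring. The power $(dw/ds)^\tau$ is single-valued, because an embedded essential loop in a flat cylinder has turning number zero. In both deformations, localization and the constraint force $G=e_{y_0}$. For small $\epsilon$ no solution reaches $\partial U'$, and the degree is unchanged.

We arrive at the sheets $v=\pm1$ over the flat cylinder $w=x_1+ix_2$. We take $x_2=y$ and $f=e^{2\pi ix_1/\ell}$. The harmonic function $p_2$ vanishes on the boundary, and $p_1=\pm\epsilon$ there. The only solution is
$$p_2=0,\qquad x_2=y_0,\qquad p_1=\epsilon(2\sigma-1),\qquad x_1=\ell\vartheta,\qquad T=2\epsilon/\ell .$$

In the linearized problem $\delta\theta=0$. Varying the equation $\partial_\sigma p_1=T\partial_\vartheta x_1$ and integrating over the domain gives $\delta T=0$. The $\delta\xi_j$ are then holomorphic with vanishing real part on the boundary, so they are imaginary constants. The two constraints set these constants to zero.

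The degree is thus one. For every $R$ and every $y_0\in(0,H)\setminus\mathcal E$, there is a BPS-saturated cylinder with $\eta=y_0$. This proves statement 2.

### 4.4. The case of $N=2$ QCD

We first treat the quark surface of [2]. Its five-brane is
$$s=\log\frac{v+1}{v-1},\qquad\text{that is,}\qquad v=\coth(s/2).$$
We pass to the universal cover of $Q$ and rescale both coordinates. The metric becomes a multiple of $|ds|^2+|dv|^2$, and the five-brane becomes
$$\Sigma_k:\quad v=k\coth(ks/2),\qquad k=\sqrt\epsilon .$$
This family extends smoothly to $\Sigma_0=\{sv=2\}$. It has uniformly bounded geometry for $k$ in any interval $[0,k_0]$. Indeed, it is a graph over $v$ near each pole and a graph over $s$ elsewhere, with uniformly bounded derivatives, and the poles are at least $2\pi/k_0$ apart.

Apply (4.2) to boundaries homotopic to a small loop around $s=0$. The central charge is $\pm4\pi i$. All periods are multiples of $4\pi i$, so there is no bubbling. Both $s$ and $v-k$ wind around zero along the boundary, so the bound on the diameter confines the solutions to a compact region. The degree is therefore independent of $k$.

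Up to a unitary transformation and a dilation, $\Sigma_0$ is the conic (4.4) at $\epsilon=1$. The degree is one. *The quark surface thus exists as an exact holomorphic disc at every radius.*

The results also extend to more colors. After a shift of $v$ and a rescaling of $t$, an $SU(N_c)$ curve of [2] can be written as
$$t^2+(v^2-\phi^2)\prod_{a>2}(1-v/\phi_a)\;t+P_0(v)\prod_{j}(1-v/m_j)=0,$$
where $P_0$ contains at most two flavors. As the remaining $\phi_a$ and $m_j$ become large, this curve converges smoothly on compact sets to an $SU(2)$ curve. A non-zero degree survives small perturbations. So, for any fixed $R$, each of our discs and cylinders has a counterpart when these parameters are large but finite. Such two-branes exist on open sets of complex moduli for every $N_c$ and $N_f$.

### 4.5. Walls of marginal stability

Consider a non-generic vacuum satisfying the assumptions on (2.3). An open saddle connection or a winding ring persists under small changes of the coefficients, with a slightly changed phase. We can therefore approach the vacuum through generic ones and take a limit of the two-branes found above. The bounds on geometry and area are uniform. The limit is a connected, possibly nodal, union of BPS-saturated two-branes with a common phase and the required total charge. This allows for the touching configurations by which [2] described marginal decay.

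Several questions remain. We have not treated the non-winding vectormultiplets that occur for $N_f=4$ and in longer quivers, nor the general states of higher-rank groups. Statement 3 is proved only at large radius. Since a count modulo two does not see pairs of solutions, it would be interesting to know whether additional two-branes can appear in pairs as the circle shrinks.

## References

[1] E. Witten, "Solutions of four-dimensional field theories via M-theory", hep-th/9703166.

[2] M. Henningson and P. Yi, "Four-dimensional BPS-spectra via M-theory", hep-th/9707251.

[3] A. Mikhailov, "BPS states and minimal surfaces", hep-th/9708068.

[4] A. Klemm, W. Lerche, P. Mayr, C. Vafa and N. Warner, "Self-dual strings and N=2 supersymmetric field theory", hep-th/9604034.

[5] D. Gaiotto, G. Moore and A. Neitzke, "Wall-crossing, Hitchin systems, and the WKB approximation", arXiv:0907.3987.

[6] T. Bridgeland and I. Smith, "Quadratic differentials as stability conditions", arXiv:1302.7030.

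[7] K. Fukaya and Y.-G. Oh, Asian J. Math. 1 (1997) 96; T. Ekholm, Geom. Topol. 11 (2007) 1083.

[8] Y. J. Nho, "Family Floer theory, non-abelianization, and spectral networks", arXiv:2307.04213; R. Casals and Y. J. Nho, "Spectral networks and Betti Lagrangians", arXiv:2504.08144; T. Ekholm, P. Longhi, S. Park and V. Shende, "Skein traces from curve counting", arXiv:2510.19041.

[9] Y.-S. Lin, "Open Gromov-Witten invariants on elliptic K3 surfaces and wall-crossing", arXiv:1412.4455.

[10] P. Bousseau, "Holomorphic Floer theory and Donaldson-Thomas invariants", arXiv:2210.17001.

[11] K. Strebel, *Quadratic Differentials*, Springer (1984).

[12] J.-C. Sikorav, "Some properties of holomorphic curves in almost complex manifolds", in *Holomorphic Curves in Symplectic Geometry*, Birkhäuser (1994).

[13] M. Gromov, Invent. Math. 82 (1985) 307; R. Ye, Trans. Amer. Math. Soc. 342 (1994) 671; C.-C. M. Liu, math/0210257.

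[14] S. Smale, "An infinite dimensional version of Sard's theorem", Amer. J. Math. 87 (1965) 861.

[15] D. McDuff and D. Salamon, *J-holomorphic Curves and Symplectic Topology*, AMS (2012), appendix C.

[16] R. McLean, "Deformations of calibrated submanifolds", Comm. Anal. Geom. 6 (1998) 705.
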